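\documentclass[a4paper,12pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Lower semicontinuity for quasiconvex integrals\\
with respect to an arbitrary measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Morrey's theorem to every finite Radon measure $\mu$ on $\R^n$: the functional
\[
\int F(x,\nabla_V u)\,d\mu,
\]
where $\nabla_V$ is the derivative along the decomposability bundle of $\mu$, is weakly* sequentially lower semicontinuous on Lipschitz maps if and only if $F$ is quasiconvex along that bundle. In the Sobolev spaces $H^{1,p}_\mu$, quasiconvexity along the tangent bundle is sufficient for all $\mu$ when $n=2$, but not when $n\ge 3$.
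\end{abstract}

\section{Introduction}

In this work we decide whether quasiconvexity is sufficient for the lower semicontinuity of an integral taken with respect to a general measure. Our main object is the functional
\begin{equation}\label{eq:functional}
\mathcal F(u):=\int_{\R^n}F(x,\nabla_Vu)\,d\mu
\end{equation}
for Lipschitz maps $u\colon\R^n\to\R^N$. Here $\mu$ is any positive finite Radon measure, and $\nabla_Vu$ is the derivative of $u$ along the decomposability bundle $V$ of Alberti and Marchese \cite{AM}, the largest field of subspaces along which all Lipschitz maps are differentiable $\mu$-almost everywhere. We also treat the corresponding functional on the Sobolev space $H^{1,p}_\mu$ of Bouchitt\'e, Buttazzo and Seppecher \cite{BBS}. The definitions are collected in Section \ref{sec:prelim}.

For the Lebesgue measure the answer is given by the theorems of Morrey \cite{Mor} and of Acerbi and Fusco \cite{AF}. For general $\mu$, convex integrands were treated in \cite{BBS}. Fragal\`a \cite{Fra} proved that quasiconvexity along the tangent bundle is necessary for lower semicontinuity in $H^{1,p}_\mu$ for every $\mu$, and that it is sufficient for a class of rectifiable measures. As far as we know, sufficiency for general $\mu$ has remained open, both for Sobolev and for Lipschitz maps. Under doubling and Poincar\'e assumptions there are relaxation formulas in terms of minimization problems on small balls, see \cite{AHM}. In \cite{ABF,KL} the maps belong to the usual space $\mathrm{BV}$, so that their derivatives have rank at most one on the singular part of $\mu$. The behavior of Jacobians with respect to singular measures is studied in \cite{ABM,ABMT}. The non-flat metric currents constructed in \cite{ABMT} show that a field of planes in $V$ need not come from a decomposition of $\mu$ into surfaces. Thus the problem cannot be reduced to Morrey's theorem by slicing.

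We first identify the relaxation of \eqref{eq:functional}: it is obtained by replacing $F(x,\cdot)$ with its quasiconvex envelope along $V(x)$. For the estimate from below we take up the idea of Kristensen and Lahti \cite[Lemma 3.4]{KL}. One generates the Young measure with respect to $\mu$ itself, uses a structure theorem to find directions that are common to all members of the sequence, and proves Jensen's inequality in those directions. In \cite{KL} there is a single direction, supplied by Alberti's rank one theorem \cite{Alb}, and the integrand is convex along it. Here there are several directions, and their flows need not commute. The new step is a renormalization of the flows, after which their failure to commute is square summable over the scales. This is enough to apply quasiconvexity in each block of scales and to add up the errors.

The outcome is the following theorem, which is our main result.

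\begin{theorem}\label{thm:main}
Let $\mu$ be a positive finite Radon measure on $\R^n$, and let $F\colon\R^n\times\R^{N\times n}\to[0,\infty)$ be a Carath\'eodory integrand that is bounded on $\R^n\times K$ for every compact set $K$. Then $\mathcal F$ is weakly* sequentially lower semicontinuous on $\Lip(\R^n;\R^N)$ if and only if $F(x,\cdot)$ is quasiconvex along $V(x)$ for $\mu$-almost every $x$.
\end{theorem}

In $H^{1,p}_\mu$ the role of $V$ is played by the tangent bundle $T=T^p_\mu$, and the answer depends on the dimension.

\begin{theorem}\label{thm:sobolev}
For $1<p<\infty$, consider the Carath\'eodory integrands with $0\le F(x,A)\le C(1+|A|^p)$ that are quasiconvex along $T(x)$ for $\mu$-almost every $x$.
\begin{itemize}
\item[\rm(a)] If $\dim T(x)\in\{0,1,n\}$ for $\mu$-almost every $x$, in particular if $n=2$, then for every such $F$ the functional $\int F(x,\nabla_Tu)\,d\mu$ is weakly sequentially lower semicontinuous on $H^{1,p}_\mu(\R^n;\R^N)$.
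\item[\rm(b)] If $n\ge3$ and $N\ge2$, there is a compactly supported $\mu$ such that, for every $p$, lower semicontinuity fails for some such $F$.
\end{itemize}
\end{theorem}

We remark that the sequence in (b) consists of smooth maps whose gradients are uniformly bounded on the support of $\mu$. So it is essential in Theorem \ref{thm:main} that the Lipschitz bound refers to the Euclidean distance. We do not describe the lower semicontinuous integrands on $H^{1,p}_\mu$ for measures such as the one in (b).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $n\ge2$ and $\mu$ is a positive finite Radon measure on $\R^n$. Matrices carry the Euclidean norm, $\mathcal L^n$ is the Lebesgue measure, and $\id$ is the identity map of $\R^n$. We write $u_j\wsto u$ if $u_j\to u$ locally uniformly and $\sup_j\Lip(u_j)<\infty$. A Carath\'eodory integrand is $\mu$-measurable in $x$ and continuous in $A$.

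A continuous function $G\colon\R^{N\times n}\to\R$ is \emph{quasiconvex} if
\[
\mathcal L^n(Q)\,G(A)\le\int_QG(A+\nabla\phi)\,d\mathcal L^n
\]
for all matrices $A$, cubes $Q$ and $\phi\in W^{1,\infty}_0(Q;\R^N)$. If $W\subset\R^n$ is a subspace with orthogonal projection $P_W$, then $G$ is \emph{quasiconvex along $W$} if $A\mapsto G(AP_W)$ is quasiconvex. By Fubini's theorem, this is the usual quasiconvexity of $G$ on the linear maps $W\to\R^N$.

\subsection{Tangential derivatives}

We need the following properties of the decomposability bundle $V(x)=V(\mu,x)$, see \cite[Theorem 1.1 and Sections 5, 6]{AM}.

\begin{theorem}\label{thm:AM}
\begin{itemize}
\item[\rm(i)] Every Lipschitz map is differentiable along $V(x)$ at $\mu$-almost every $x$.
\item[\rm(ii)] If $\tau\in L^1(\mu;\R^n)$ and $\tau(x)\in V(x)$ almost everywhere, there is a finite $\R^n$-valued measure $\sigma$, singular with respect to $\mu$, such that $\Div(\tau\mu+\sigma)=0$.
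\item[\rm(iii)] If $\rho$ is a positive finite measure, $\tau\in L^1(\rho;\R^n)$ and $\Div(\tau\rho)=0$, then for every Lipschitz function $u$ the directional derivative $\partial_\tau u$ exists $\rho$-almost everywhere, and $\Div(u\tau\rho)=(\partial_\tau u)\rho$.
\end{itemize}
\end{theorem}

We extend the derivative in (i) by zero on $V(x)^\perp$ and denote it by $\nabla_Vu(x)\in\R^{N\times n}$. For vector fields $X=(X_1,\dots,X_k)$, we denote by $Xu$ the matrix with columns $\partial_{X_i}u$.

Let $1<p<\infty$. Call $\Phi\in L^{p'}(\mu;\R^n)$ a \emph{tangent field} if $\Div(\Phi\mu)=g\mu$ for some $g\in L^{p'}(\mu)$. The bundle $T=T^p_\mu$ is the smallest measurable field of subspaces that contains each tangent field almost everywhere, and it is spanned by countably many of them. The operator $\nabla_Tu:=\nabla u\,P_T$ on $C_c^\infty(\R^n;\R^N)$ is closable in $L^p(\mu)$, and $H^{1,p}_\mu(\R^n;\R^N)$ is the domain of its closure, see \cite{BBS}.

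\subsection{Young measures}

A sequence $(A_j)$ that is bounded in $L^p(\mu;\R^{N\times n})$, $1<p\le\infty$, has a subsequence that generates a Young measure $(\nu_x)$ with respect to $\mu$. Its weak(*) limit is the barycenter $\bar\nu_x$, and
\begin{equation}\label{eq:young}
\liminf_{j\to\infty}\int F(x,A_j)\,d\mu\ge\int\langle F(x,\cdot),\nu_x\rangle\,d\mu
\end{equation}
for every Carath\'eodory integrand $F\ge0$. The next statement combines the characterization of gradient Young measures by Kinderlehrer and Pedregal \cite{KP} with the truncation results of Zhang \cite{Zha} and Kristensen \cite{Kri}.

\begin{theorem}\label{thm:KP}
Let $\nu$ be a probability measure on $\R^{N\times n}$ with finite first moment, and suppose that
\begin{equation}\label{eq:jensen}
G(\bar\nu)\le\langle G,\nu\rangle
\end{equation}
for every quasiconvex Lipschitz function $G$. If $\nu$ has compact support, then \eqref{eq:jensen} holds for every quasiconvex $G$. If $\nu$ has finite $p$-th moment, it holds for every quasiconvex $G$ with $0\le G(A)\le C(1+|A|^p)$.
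\end{theorem}

A \emph{test integrand} is a smooth quasiconvex function with bounded first and second derivatives. By mollification and separability, some countable family of $1$-Lipschitz test integrands is dense among the quasiconvex $1$-Lipschitz functions, for locally uniform convergence. Hence, as in \cite[Corollary 4.3]{KL}, the hypothesis of Theorem \ref{thm:KP} holds for almost every $\nu_x$ as soon as \eqref{eq:jensen} holds almost everywhere for each fixed test integrand.

\section{The integral representation}

Let $F$ be as in Theorem \ref{thm:main}, with no convexity assumption, and let
\[
\widehat F(x,A):=\inf_{\phi\in C_c^\infty((0,1)^n;\R^N)}\int_{(0,1)^n}F\big(x,(A+\nabla\phi(a))P_{V(x)}\big)\,da
\]
be the quasiconvex envelope of $A\mapsto F(x,AP_{V(x)})$. We define
\[
\mathcal F_*(u):=\inf\Big\{\liminf_{j\to\infty}\mathcal F(u_j):\ u_j\wsto u\Big\},
\]
and we will show that for every Lipschitz map $u$
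\begin{equation}\label{eq:representation}
\mathcal F_*(u)=\int\widehat F(x,\nabla_Vu)\,d\mu.
\end{equation}

\subsection{Estimate from below}

The estimate from below is a consequence of Jensen's inequality with respect to $\mu$.

\begin{proposition}\label{prop:below}
Let $u_j\wsto u$, and let $(\nabla_Vu_j)$ generate the Young measure $(\nu_x)$ with respect to $\mu$. Then for $\mu$-almost every $x$,
\begin{equation}\label{eq:jensen mu}
G(\nabla_Vu(x))\le\langle G,\nu_x\rangle\qquad\text{for every quasiconvex }G.
\end{equation}
In particular, $\mathcal F_*(u)\ge\int\widehat F(x,\nabla_Vu)\,d\mu$.
\end{proposition}

We begin with an estimate for arbitrary measure preserving maps. We then apply it to the flows of smooth vector fields, and finally remove the smoothness.

\subsubsection{A square function estimate}

Let $\rho$ be a probability measure on $\R^n$, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\rho)$. Let $k\ge2$ be even, and let $g_1,\dots,g_k$ be homeomorphisms of $\R^n$ that preserve $\rho$, with $g_i-\id$ bounded. The free group $\Gamma$ on the letters $s_1,\dots,s_k$ acts on functions by $s_if:=f\circ g_i$, and so does the group algebra $\R\Gamma$. Every word $w\in\Gamma$ acts by composition with a map that preserves $\rho$, hence isometrically on $L^2(\rho)$. For a vector-valued Lipschitz function $f$ the differences $wf-w'f$ are bounded, and
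\begin{equation}\label{eq:lipschitz}
\|wf-w'f\|\le\Lip(f)\,\|w\,\id-w'\,\id\|.
\end{equation}

Let $\mathcal J$ be the set of antisymmetric signed permutation matrices of size $k$. For $J\in\mathcal J$ we define the words
\[
s_i^J:=s_i^3\,s_j^{\pm1}\,s_i^3,\qquad\text{where }Je_i=\pm e_j.
\]

\begin{lemma}\label{lem:energy}
There is $c=c(k)>0$ such that for every Lipschitz function $f$ some $J\in\mathcal J$ satisfies
\[
\sum_i\|(s_i^J-1)f\|^2\le37\sum_i\|(s_i-1)f\|^2-c\sum_{i,j}\|(s_j-1)(s_i-1)f\|^2.
\]
\end{lemma}

\begin{proof}
We prove the inequality with the left-hand side averaged over $J$. By truncation and dominated convergence we may assume that $f$ is bounded. The operator $t_i:=2-s_i-s_i^{-1}$ is self-adjoint with $0\le t_i\le4$, and
\[
\langle t_if,f\rangle=\|(s_i-1)f\|^2,\qquad\|t_if\|=\|(s_i-1)^2f\|.
\]
Write $s_i^{\pm3}f=f+p_i\pm o_i$, where
\[
o_i:=\tfrac12(s_i^3-s_i^{-3})f,\qquad p_i:=\tfrac12(s_i^3+s_i^{-3}-2)f=-\tfrac12t_i(3-t_i)^2f.
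\]
For $j\ne i$ we have
\begin{align*}
\frac12\sum_\pm\|(s_i^3s_j^{\pm1}s_i^3-1)f\|^2
&=\frac12\sum_\pm\|s_j^{\pm1}s_i^3f-s_i^{-3}f\|^2\\
&=4\|o_i\|^2+\langle t_js_i^3f,s_i^{-3}f\rangle\\
&=4\|o_i\|^2+\langle t_j(f+p_i),f+p_i\rangle-\|(s_j-1)o_i\|^2.
\end{align*}
The middle term is at most $\langle t_jf,f\rangle+4\|t_jf\|^2+\frac14\|p_i\|^2+4\|p_i\|^2$. By the parallelogram law,
\[
4\|o_i\|^2+4\|p_i\|^2=4\|(s_i^3-1)f\|^2=36\langle t_if,f\rangle-4\langle t_i^2(6-t_i)f,f\rangle.
\]
As $J$ runs through $\mathcal J$, the vector $Je_i$ is equidistributed among the $\pm e_j$ with $j\neq i$. Moreover, $4(6-t)-4-\frac1{16}(3-t)^4\ge3$ for $0\le t\le4$. By the spectral theorem, the average of $\sum_i\|(s_i^J-1)f\|^2$ is therefore at most
\[
37\sum_i\|(s_i-1)f\|^2-3\sum_i\|(s_i-1)^2f\|^2-\frac1{k-1}\sum_{i\ne j}\|(s_j-1)o_i\|^2.
\]
Finally, the Laurent polynomial $\frac12(s^3-s^{-3})-3(s-1)$ has a double zero at $s=1$. Thus $\|o_i-3(s_i-1)f\|\le C\|(s_i-1)^2f\|$, and the lemma follows.
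\end{proof}

We now iterate the substitution. Given $J_0,J_1,\ldots\in\mathcal J$, let $s_{0,i}:=s_i$, and let $s_{m+1,i}$ be the word $s_i^{J_m}$ written in the letters $s_{m,1},\dots,s_{m,k}$. We call the $s_{m,i}^{\pm1}$ the \emph{letters of level $m$}.

Fix $h_0>0$, set $\lambda:=\sqrt{37}$ and $h_m:=\lambda^mh_0$, and let $v\colon\Gamma\to\R^k$ be the homomorphism with $v(s_i)=h_0e_i$. The matrices $(6+J)/\lambda$ are orthogonal, so the vectors $v(s_{m,1}),\dots,v(s_{m,k})$ are orthogonal and have length $h_m$. They generate a lattice $\Lambda_m$, and $\Lambda_{m+1}\subset\Lambda_m$. For a vector-valued function $f$, define the matrix-valued function $D_mf$ by
\[
(D_mf)\,v(s_{m,i}):=\tfrac12(s_{m,i}-s_{m,i}^{-1})f,\qquad i=1,\dots,k,
\]
and set
\begin{align*}
\mathcal E_m(f)&:=h_m^{-2}\sum_i\|(s_{m,i}-1)f\|^2,\\
\alpha_m(f)^2&:=h_m^{-2}\sum_{i,j}\|(s_{m,j}-1)(s_{m,i}-1)f\|^2.
\end{align*}
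Clearly $\|D_mf\|^2\le\mathcal E_m(f)$ and $\alpha_m(f)^2\le4k\,\mathcal E_m(f)$. By Lemma \ref{lem:energy}, for any given Lipschitz function $f$ the $J_m$ can be chosen so that
\begin{equation}\label{eq:square function}
\mathcal E_m(f)+\frac{c}{37}\sum_{j<m}\alpha_j(f)^2\le\mathcal E_0(f)\qquad\text{for all }m.
\end{equation}
This is an analogue, for maps that do not commute, of Dorronsoro's theorem on affine approximation \cite{Dor}. The next lemma holds for any choice of the $J_m$.

\begin{lemma}\label{lem:calculus}
Let $f$ be Lipschitz, let $\psi\in L^2(\rho)$, and let $w$ be a product of at most $\ell$ letters of level $m$. Then
\begin{align}
\|wf-f-(D_mf)\,v(w)\|&\le C_\ell\,h_m\,\alpha_m(f),\label{eq:affine}\\
\|(w-1)D_mf\|&\le C_\ell\,\alpha_m(f),\label{eq:slow}\\
\|D_{m+1}f-D_mf\|&\le C\alpha_m(f),\label{eq:increment}\\
|\langle\psi,D_{m+1}f-D_mf\rangle|&\le C\alpha_m(f)\max_i\|(s_{m,i}-1)\psi\|,\label{eq:cancellation}
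\end{align}
where $C$ depends only on $k$, and $C_\ell$ only on $k$ and $\ell$.
\end{lemma}

\begin{proof}
The letters of level $m$ satisfy the same assumptions as those of level $0$, so after a rotation of $\R^k$ we may take $m=0$. Let $I\subset\R\Gamma$ be the ideal of elements whose coefficients sum to zero. It is generated by the $s_i-1$ both as a left and as a right ideal. Hence
\[
I^2=\sum_{i,j}\R\Gamma\,(s_j-1)(s_i-1),\qquad I^3=\sum_l(s_l-1)I^2.
\]
It follows that $\|qf\|\le C_qh_0\alpha_0(f)$ for $q\in I^2$, and that
\[
|\langle\psi,qf\rangle|\le C_qh_0\alpha_0(f)\max_l\|(s_l-1)\psi\|\qquad\text{for }q\in I^3.
\]
The map $w\mapsto w-1$ is additive modulo $I^2$, which gives \eqref{eq:affine}. The estimate \eqref{eq:slow} holds because $(w-1)(s_i-s_i^{-1})\in I^2$. If $J_0e_i=\pm e_j$, then $2(D_1f-D_0f)\,v(s_{1,i})=qf$ with
\[
q=(s_{1,i}-s_{1,i}^{-1})-6(s_i-s_i^{-1})\mp(s_j-s_j^{-1}).
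\]
For the last two estimates it suffices to check that $q\in I^3$. In $\R\Gamma/I^3$ we can write $s_l=\exp a_l$ with $a_l\in I/I^3$. For $a,b\in I/I^3$ we have $\exp a-\exp(-a)=2a$ and, as in Strang's splitting \cite{Str}, $\exp a\exp b\exp a=\exp(2a+b)$. Thus $s_{1,i}=\exp(6a_i\pm a_j)$ and $q=0$ modulo $I^3$.
\end{proof}

\subsubsection{The smooth case}

The point of the following lemma is that $\delta$ does not depend on the measure or on the vector fields.

\begin{lemma}\label{lem:smooth}
Let $k$ be even, let $G$ be a test integrand on $\R^{N\times k}$, let $\zeta\colon\R^n\to[0,1]$ be Lipschitz, and let $\eta>0$. Then there is $\delta\in(0,1)$ with the following property.

Let $\rho$ be a probability measure with a smooth positive density, and let $X_1,\dots,X_k$ be smooth vector fields with $|X_i|\le1$ and $\Div(X_i\rho)=0$. Let $u,\tilde u\colon\R^n\to\R^N$ be smooth and $1$-Lipschitz, and set $\tilde f:=(\id,\tilde u)$. Suppose that for some $r\in(0,\delta)$ and some bounded Lipschitz function $Y$,
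\begin{equation}\label{eq:hypothesis}
\|X\tilde f-Y\|+r\Lip(Y)<\delta,\qquad\sup|u-\tilde u|<\delta r.
\end{equation}
Then
\begin{equation}\label{eq:conclusion}
\int\zeta\,G(Xu)\,d\rho\ge\int\zeta\,G(X\tilde u)\,d\rho-\eta.
\end{equation}
\end{lemma}

\begin{proof}
We use two parameters, a number $\kappa\in(0,1)$ and an integer $L\ge1$. Constants may depend on $n,N,k,G,\zeta$, and dependence on $\kappa$ and $L$ is indicated.

\medskip
\emph{Step 1. The choice of the letters.}
For a large integer $m_*>2L$, let $h_0:=r\lambda^{-m_*}$, and let $g_i$ be the flow of $X_i$ at time $h_0$. These maps preserve $\rho$. By dominated convergence we can take $m_*$ so large that
\begin{equation}\label{eq:bottom}
\|D_0\tilde f-X\tilde f\|+\|D_0u-Xu\|+\alpha_0(u)\le\delta.
\end{equation}
Choose the $J_m$ so that \eqref{eq:square function} holds for $f=(\delta^{-1/2}\tilde f,u)$. Since $\mathcal E_0(f)\le\|Xf\|^2$, this gives
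\begin{equation}\label{eq:budget}
\delta^{-1}\mathcal E_m(\tilde f)+\mathcal E_m(u)+\frac c{37}\sum_{j<m}\big(\delta^{-1}\alpha_j(\tilde f)^2+\alpha_j(u)^2\big)\le\delta^{-1}\|X\tilde f\|^2+k.
\end{equation}
In particular $\|D_m\tilde f\|^2\le\mathcal E_m(\tilde f)\le\|X\tilde f\|^2+k\delta\le C$. Hence $\alpha_m(\tilde f)\le C$ and $\|(s_{m,i}-1)\id\|\le Ch_m$. For $m\le m_*$, the estimates \eqref{eq:lipschitz} and \eqref{eq:cancellation} yield
\[
|\langle Y,D_m\tilde f-D_0\tilde f\rangle|\le C\Lip(Y)\sum_{j<m}h_j\le C\delta.
\]
Together with \eqref{eq:hypothesis} and \eqref{eq:bottom}, this shows that $\langle X\tilde f,D_m\tilde f\rangle\ge\|X\tilde f\|^2-C\delta$. Therefore, for $m\le m_*$,
\begin{equation}\label{eq:top}
\|D_m\tilde f-X\tilde f\|^2\le C\delta,\qquad\mathcal E_m(\tilde f)\ge\|D_m\tilde f\|^2\ge\|X\tilde f\|^2-C\delta.
\end{equation}
Write $M_m:=D_mu$, $a_m:=\alpha_m(u)$ and $\eps_m:=\alpha_m(\id)$. Inserting \eqref{eq:top} in \eqref{eq:budget}, we obtain
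\begin{equation}\label{eq:sums}
\max_{m\le m_*}\|M_m\|\le C,\qquad\sum_{m<m_*}a_m^2\le C,\qquad\sum_{m<m_*}\eps_m^2\le C\delta.
\end{equation}

\medskip
\emph{Step 2. A block of $L$ scales.}
Fix $m$ with $m':=m+L<m_*$. Put $M:=M_{m'}$, $H:=h_{m'}$ and
\begin{gather*}
b:=\|M_m-M\|,\qquad\beta:=a_m+\sum_{j=m}^{m'}2^{j-m'}a_j,\\
\sigma:=\sum_{j=m}^{m'}a_j,\qquad\theta:=\eps_m+h_m.
\end{gather*}
All words used in Steps 2--4 are products of at most $C_L$ letters of level $m$. They satisfy $\|w\,\id-\id\|\le C_Lh_m$. By \eqref{eq:lipschitz} and by \eqref{eq:affine} for $f=\id$,
\begin{equation}\label{eq:commute}
\|wu-w'u\|\le C_Lh_m\theta\qquad\text{whenever }v(w)=v(w').
\end{equation}
This is where the Euclidean Lipschitz bound on $u$ is needed. Define
\[
d(w):=\|wu-u-Mv(w)\|,\qquad e(w):=\|(w-1)M\|.
\]
Let $s$ be a letter of level $j$, where $m\le j\le m'$. By \eqref{eq:affine}, \eqref{eq:increment} and $\lambda>6$,
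\begin{equation}\label{eq:d letter}
d(s)\le Ch_j\sum_{i=j}^{m'}a_i\le Ch_j2^{m'-j}\beta\le CH\,3^{j-m'}\beta.
\end{equation}
Apply \eqref{eq:commute} to the words $sS$ and $Ss$, where $S$ is a letter of level $m'$. We find that $(s-1)M$ differs from $D_{m'}(su-u)$ by at most $C_L\theta$ in norm. The operator $D_{m'}$ has norm at most $C/H$ on $L^2(\rho)$, and $\|D_{m'}(Mv(s))\|\le Ch_ja_{m'}/H$ by \eqref{eq:slow}. Hence \eqref{eq:d letter} gives
\begin{equation}\label{eq:e letter}
e(s)\le C\,3^{j-m'}\beta+C_L\theta.
\end{equation}

Now let $z\in\Lambda_m$ with $|z|\le4kH$. Rounding successively to $\Lambda_{m+1},\dots,\Lambda_{m'}$, we write $z=\sum_{j=m}^{m'}z_j$ with $z_j\in\Lambda_j$ and $|z_j|\le Ch_j$. So $z=v(w)$ for a word $w$ that contains at most $C$ letters of each level $j$. We have
\[
e(ww')\le e(w)+e(w'),\qquad d(ww')\le d(w)+d(w')+e(w)|v(w')|.
\]
Summing \eqref{eq:d letter} and \eqref{eq:e letter} over the letters of $w$, we get
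\begin{equation}\label{eq:de}
e(w)+H^{-1}d(w)\le C\gamma,\qquad\text{where }\gamma:=\beta+C_L\theta.
\end{equation}
By \eqref{eq:commute}, and after increasing $C_L$, the same holds for every word under consideration with $v(w)=z$.

For each such $z$ fix a word $w_z$ with $v(w_z)=z$, in such a way that $w_{-z}=w_z^{-1}$, and let $A_z:=w_zM_m-M$. Then
\begin{equation}\label{eq:Az}
\|A_z\|\le b+C\gamma,\qquad\|(w_z-1)M_m\|\le2b+C\gamma.
\end{equation}
Let $\mathcal Z$ be the set of points $\sum_in_iv(s_{m,i})$ with integers $|n_i|\le\lambda^L$, and denote the average over $z\in\mathcal Z$ by $\mathbb E_z$. Define
\begin{gather*}
\mathcal G_j:=\int\zeta\,G(M_j)\,d\rho,\qquad\psi:=\zeta\,G'(M),\\
R_x(A):=G(M(x)+A)-G(M(x))-G'(M(x))\cdot A.
\end{gather*}
Since $w_z$ preserves $\rho$ and $\zeta$ is Lipschitz, $\int\zeta\,G(w_zM_m)\,d\rho$ differs from $\mathcal G_m$ by at most $C_Lh_m$. Thus
\begin{equation}\label{eq:taylor}
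\mathcal G_m-\mathcal G_{m'}\ge\mathbb E_z\langle\psi,A_z\rangle+\mathbb E_z\int\zeta\,R_x(A_z)\,d\rho-C_Lh_m.
\end{equation}

\medskip
\emph{Step 3. The linear term.}
We have $\|(w-1)\psi\|\le Ce(w)+C_Lh_m$. By \eqref{eq:cancellation} and \eqref{eq:e letter},
\begin{equation}\label{eq:orthogonal}
|\langle\psi,M_m-M\rangle|\le\sum_{j=m}^{m'-1}\big(C\,3^{j-m'}\beta+C_L\theta\big)a_j\le C\beta^2+C_L\theta\sigma.
\end{equation}
The symmetry $w_{-z}=w_z^{-1}$ gives
\[
\mathbb E_z\langle\psi,(w_z-1)M_m\rangle=-\tfrac12\,\mathbb E_z\langle(w_z-1)\psi,(w_z-1)M_m\rangle.
\]
Using \eqref{eq:de} and \eqref{eq:Az}, we conclude that
\begin{equation}\label{eq:linear}
|\mathbb E_z\langle\psi,A_z\rangle|\le C\gamma(b+\gamma)+C_L\theta\sigma.
\end{equation}
The estimate \eqref{eq:orthogonal} also holds with $M$ in place of $\psi$, and then it shows that
\begin{equation}\label{eq:b}
b^2\le\|M_m\|^2-\|M_{m'}\|^2+C\beta^2+C_L\theta\sigma.
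\end{equation}

\medskip
\emph{Step 4. The remainder.}
Let $Q_z\subset\R^k$ be the cube of side $h_m$ centered at $z$ and parallel to $\Lambda_m$. The union $Q$ of the $Q_z$, $z\in\mathcal Z$, is a cube of side comparable to $H$. At the lattice points with $|z|\le4kH$ put
\[
\phi(z):=w_zu-u-Mz,
\]
and extend $\phi$ to $Q$ by multilinear interpolation. For each $x\in\R^n$ this is a Lipschitz map $Q\to\R^N$.

Let $z,z'$ be vertices of the same lattice cell, and let $w$ be a product of at most $k$ letters of level $m$ with $v(w)=z'-z$. We compare $w_{z'}$ with $w_zw$ by \eqref{eq:commute}, and then use \eqref{eq:affine}. This gives
\[
\|\phi(z')-\phi(z)-A_z(z'-z)\|\le h_m(Ca_m+C_L\theta)\le Ch_m\gamma.
\]
Multilinear interpolation reproduces affine maps. Together with \eqref{eq:de}, it follows that
\[
\|\nabla\phi(\xi)-A_z\|+H^{-1}\|\phi(\xi)\|\le C\gamma\qquad\text{for almost every }\xi\in Q_z,
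\]
where $\nabla$ acts on $\xi$ and the norms are taken in $x$.

Take $\chi\in C_c^\infty(Q;[0,1])$ with $|\nabla\chi|\le C/(\kappa H)$ that equals $1$ outside a fraction $\kappa$ of $Q$. By \eqref{eq:Az},
\[
\Big(\mathbb E_z\,h_m^{-k}\int_{Q_z}\|\nabla(\chi\phi)(\xi)-A_z\|^2\,d\xi\Big)^{1/2}\le\sqrt\kappa\,b+C\kappa^{-1}\gamma.
\]
Since $G$ is quasiconvex, $\int_QR_x(\nabla(\chi\phi))\,d\xi\ge0$ for every $x$. Since $G''$ is bounded, $|R_x(A)-R_x(A')|\le C(|A|+|A'|)|A-A'|$. The inequalities of Cauchy--Schwarz and Young now give
\begin{equation}\label{eq:remainder}
\mathbb E_z\int\zeta\,R_x(A_z)\,d\rho\ge-C\sqrt\kappa\,b^2-C_\kappa\gamma^2.
\end{equation}

\medskip
\emph{Step 5. Summing over the blocks.}
By \eqref{eq:taylor}, \eqref{eq:linear} and \eqref{eq:remainder},
\begin{equation}\label{eq:block}
\mathcal G_m-\mathcal G_{m+L}\ge-C\sqrt\kappa\,b^2-C_\kappa\beta^2-C_{\kappa,L}(\theta^2+\theta\sigma+h_m).
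\end{equation}
By \eqref{eq:sums}, the sum of $\beta^2$ over all $m$ with $m+L<m_*$ is at most $C$, independently of $L$. So there is a residue class modulo $L$ over which this sum is at most $C/L$. Let $m_0$ and $m_1$ be its first and last elements in $[0,m_*)$. Summing over the blocks between them, we get from \eqref{eq:sums} and \eqref{eq:b}
\[
\sum(\theta^2+\theta\sigma+h_m)\le C_L\sqrt\delta,\qquad\sum b^2\le C+C_L\sqrt\delta.
\]
Since $m_0<L$, the estimates \eqref{eq:affine} and \eqref{eq:bottom} give $\|M_{m_0}-Xu\|\le C_L\delta$. Since $h_{m_1}\ge\lambda^{-L}r$, the estimates \eqref{eq:hypothesis} and \eqref{eq:top} give $\|M_{m_1}-X\tilde u\|\le C_L\sqrt\delta$. Adding up \eqref{eq:block}, we arrive at
\[
\int\zeta\,G(Xu)\,d\rho-\int\zeta\,G(X\tilde u)\,d\rho\ge-C\sqrt\kappa-\frac{C_\kappa}L-C_{\kappa,L}\sqrt\delta.
\]
It remains to choose first $\kappa$, then $L$, and then $\delta$.
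\end{proof}

\subsubsection{General measures}

\begin{proof}[Proof of Proposition \ref{prop:below}]
The assertion \eqref{eq:jensen mu} is local. After multiplying the maps by a cut-off function and a constant, we may assume that they are $1$-Lipschitz and that $u_j\to u$ uniformly.

By Theorem \ref{thm:AM}(ii) there are measures $\sigma_i$, singular with respect to $\mu$, such that $(P_Ve_i)\mu+\sigma_i$ is divergence free for $i=1,\dots,n$. Let $\rho:=\mu+\sum_i|\sigma_i|$; after scaling all the measures we may assume that $\rho$ has mass one. Write $(P_Ve_i)\mu+\sigma_i=X_i\rho$. Then $|X_i|\le1$, and $Xf=\nabla_Vf$ holds $\mu$-almost everywhere for each Lipschitz map $f$. By Theorem \ref{thm:AM}(iii), the operator $f\mapsto Xf\in L^\infty(\rho)$ is weakly* sequentially continuous. In particular $\bar\nu_x=\nabla_Vu(x)$.

Fix a test integrand $G$, a Lipschitz function $\zeta\colon\R^n\to[0,1]$, and $\eta>0$. If $n$ is odd, add the field $X_{n+1}=0$ and let $G$ ignore the last column. Take $\delta$ from Lemma \ref{lem:smooth}. Choose a bounded Lipschitz function $Y$ with $\|X(\id,u)-Y\|<\delta/2$, and then $r\in(0,\delta)$ with $r\Lip(Y)<\delta/2$. For large $j$, the pair $(u_j,u)$ satisfies \eqref{eq:hypothesis} in place of $(u,\tilde u)$. We claim that it satisfies \eqref{eq:conclusion}. This follows from two approximations, each of which preserves the strict inequalities \eqref{eq:hypothesis} and changes the integrals in \eqref{eq:conclusion} arbitrarily little.

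First, apply Mazur's lemma to the mollifications of a $1$-Lipschitz map $f$. It gives smooth $1$-Lipschitz maps $f_l\to f$ uniformly with $Xf_l\to Xf$ in $L^2(\rho)$. So we may assume that both maps are smooth.

Second, let $x$ have law $\rho$, let $\xi$ be an independent standard Gaussian vector, and let $\rho^t$ be the law of $x+t\xi$. Define $X^t$ by $X^t(x+t\xi)=\mathbb E[X(x)\,|\,x+t\xi]$. Then $X_i^t\rho^t$ is a Gaussian mollification of $X_i\rho$, so $\rho^t$ and $X^t$ are admissible in Lemma \ref{lem:smooth}. For every bounded continuous $\Xi$,
\[
\mathbb E|X(x)-X^t(x+t\xi)|^2\le\mathbb E|X(x)-\Xi(x+t\xi)|^2.
\]
Hence the left-hand side tends to zero as $t\to0$, and $\int g(x,X^t)\,d\rho^t\to\int g(x,X)\,d\rho$ for every bounded continuous $g$. This proves the claim.

As $\eta$ is arbitrary, we have shown that
\[
\liminf_{j\to\infty}\int\zeta\,G(Xu_j)\,d\rho\ge\int\zeta\,G(Xu)\,d\rho.
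\]
As $\zeta$ is arbitrary, every weak* limit of a subsequence of $G(Xu_j)$ in $L^\infty(\rho)$ is at least $G(Xu)$. Such a limit equals $\langle G,\nu_x\rangle$ for $\mu$-almost every $x$. Now Theorem \ref{thm:KP} and the remark after it give \eqref{eq:jensen mu}. The estimate for $\mathcal F_*$ follows from \eqref{eq:young} and from \eqref{eq:jensen mu} with $G=\widehat F(x,\cdot)$, because $\widehat F(x,\cdot)\le F(x,\cdot)$ on the support of $\nu_x$.
\end{proof}

\subsection{Estimate from above}

Here the usual periodic oscillations suffice, provided that we average over their phase.

\begin{proposition}\label{prop:above}
For every Lipschitz map $u$ we have $\mathcal F_*(u)\le\int\widehat F(x,\nabla_Vu)\,d\mu$.
\end{proposition}

\begin{proof}
Let $(\phi_l)$ be dense in $C_c^\infty((0,1)^n;\R^N)$ for the $C^1$-norm, and extend each $\phi_l$ periodically. The bounded functions
\[
F_l(x):=\int_{(0,1)^n}F\big(x,\nabla_Vu(x)+\nabla\phi_l(a)P_{V(x)}\big)\,da
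\]
have infimum $\widehat F(x,\nabla_Vu(x))$. Fix $l_0$, and partition $\R^n$ into measurable sets $E_1,\dots,E_{l_0}$ such that $F_l=\min_{i\le l_0}F_i$ on $E_l$. Given $\eps>0$, choose $\chi_l\in C_c^\infty(\R^n;[0,1])$ that agree with the characteristic functions of the $E_l$ outside a set of $\mu$-measure at most $\eps$. For $a\in(0,1)^n$ let
\[
u_{j,a}(x):=u(x)+\frac1j\sum_{l\le l_0}\chi_l(x)\phi_l(jx+a).
\]
By Fubini's theorem, periodicity and dominated convergence,
\[
\limsup_{j\to\infty}\int_{(0,1)^n}\mathcal F(u_{j,a})\,da\le\int\min_{l\le l_0}F_l\,d\mu+C\eps,
\]
where $C$ does not depend on $\eps$. Choose $a_j$ so that $\mathcal F(u_{j,a_j})$ does not exceed the average. Then $u_{j,a_j}\wsto u$. We conclude by letting $\eps\to0$ and then $l_0\to\infty$.
\end{proof}

\section{The lower semicontinuity theorems}

\subsection{Lipschitz maps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
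Propositions \ref{prop:below} and \ref{prop:above} give \eqref{eq:representation}. If $F$ is quasiconvex along $V$, then $\widehat F(x,A)=F(x,AP_{V(x)})$, so that $\mathcal F_*=\mathcal F$ and $\mathcal F$ is lower semicontinuous.

Conversely, suppose that $\mathcal F_*=\mathcal F$. Note that
\[
\widehat F(x,AP_{V(x)})=\widehat F(x,A)\le F(x,AP_{V(x)}).
\]
By \eqref{eq:representation} for $u(x)=Ax$, equality holds for $\mu$-almost every $x$. We apply this to all rational matrices $A$. Both sides are continuous in $A$, so $A\mapsto F(x,AP_{V(x)})$ is quasiconvex for $\mu$-almost every $x$.
\end{proof}

\subsection{Sobolev maps}

Where $\dim T\le1$, the argument of \cite{KL} applies directly. Where $\dim T=n$, we show that Sobolev maps admit a Lipschitz truncation. For this we use the compactness argument of De Philippis and Rindler \cite{DPR} in the following form.

\begin{lemma}\label{lem:DPR}
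Let $B$ be the unit ball of $\R^n$. For every $\eps>0$ there is $\delta>0$ such that the following holds. If a measurable function $g\colon B\to[0,1]$ vanishes on at least half of $B$, and $\nabla g=\Div\sigma+\tau$ for measures with $|\sigma|(B)+|\tau|(B)\le\delta$, then $\int_Bg\,dx\le\eps\mathcal L^n(B)$.
\end{lemma}

\begin{proof}
Take $g_j,\sigma_j,\tau_j$ corresponding to $\delta_j\to0$. For $\chi\in C_c^\infty(B)$ we have $\nabla(\chi g_j)=\Div(\chi\sigma_j)+\tau_j'$ with $\tau_j'$ bounded in mass. We mollify this identity at a scale so small that $\chi g_j$ changes by at most $1/j$ in $L^1$, and keep the notation. Then
\[
\chi g_j=\Delta^{-1}\Div\Div(\chi\sigma_j)+\Delta^{-1}\Div\tau_j'.
\]
The first term tends to zero in measure by the weak $(1,1)$ estimate for singular integrals, and the second is precompact in $L^1(B)$. As $\chi$ is arbitrary and the $g_j$ are bounded, a subsequence of $(g_j)$ converges in $L^1(B)$. The limit has zero gradient, and it must be the constant $0$.
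\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}(a)]
Let $u_j\rightharpoonup u$ in $H^{1,p}_\mu$. The functional is strongly continuous, so we may assume that $u_j\in C_c^\infty$, and also that $(\nabla_Tu_j)$ generates a Young measure $(\nu_x)$. By \eqref{eq:young} and Theorem \ref{thm:KP}, it suffices to prove \eqref{eq:jensen} for $\nu_x$ almost everywhere, for each test integrand $G$.

If $\dim T(x)\le1$, then $\nu_x$ is carried by $\R^N\otimes T(x)$. On this space $G$ is convex, being rank one convex, and \eqref{eq:jensen} follows.

Up to a null set, $\{\dim T=n\}$ is a countable union of sets on each of which some tangent fields $\Phi=(\Phi_1,\dots,\Phi_n)$ are linearly independent. A measure that is absolutely continuous with respect to $n$ normal $1$-currents with pointwise independent directions is absolutely continuous with respect to $\mathcal L^n$, see \cite[Corollary 1.12]{DPR}. Hence $\mu\ll\mathcal L^n$ on such a set. Let $S:=\Phi\mu$, with Lebesgue density $S(x)$; divergences are taken column by column. By the theorems of Lebesgue and Egorov, it suffices to work on a compact set $K$ on which $\mu$ is comparable to $\mathcal L^n$ and on which, uniformly in $x\in K$,
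\begin{gather*}
|S(x)^{-1}|\le C,\qquad(|S|+|\Div S|)(B(x,r))\le Cr^n\quad\text{for }r>0,\\
r^{-n}|S-S(x)\mathcal L^n|(B(x,r))\to0\quad\text{as }r\to0.
\end{gather*}

Let $t\ge1$, and let $\gamma_j^t$ be the restriction of $|\nabla_Tu_j||\Phi|\mu$ to $\{|\nabla_Tu_j|>t\}$. By H\"older's inequality, $\omega(t):=\sup_j\gamma_j^t(\R^n)\to0$ as $t\to\infty$. Let $K_j^t$ be the set of $x\in K$ such that $\gamma_j^t(B(x,r))\le tr^n$ for all $r$. The maximal inequality gives
\begin{equation}\label{eq:bad set}
\mathcal L^n(K\setminus K_j^t)\le C\omega(t)/t.
\end{equation}

Let $f$ be a component of $u_j$, and let $m(x,r)$ be a median of $f$ on $B(x,r)$ with respect to $\mathcal L^n$. For $x\in K_j^t$, a constant $D$, and either sign, put
\[
g:=\min\Big\{1,\frac{(f-m(x,r))^\pm}{Dtr}\Big\}.
\]
Then $|\Div(gS)|(B(x,r))\le C(D^{-1}+r)r^{n-1}$, and
\[
S(x)^{\mathsf T}\nabla g=\Div\big(g\,(S(x)\mathcal L^n-S)\big)+\Div(gS).
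\]
We rescale to the unit ball and apply Lemma \ref{lem:DPR} with $\eps=2^{-n-3}$. This gives $D$ and $r_0$, independent of $j$, $t$ and $x$, such that for $r\le r_0$ we have $|f-m(x,r)|\le Dtr$ outside a fraction $2\eps$ of $B(x,r)$. Consequently
\[
|m(x,r)-m(y,r/2)|\le2Dtr\qquad\text{for }x,y\in K_j^t\text{ with }|x-y|\le r/2.
\]
Since $m(x,r)\to f(x)$ as $r\to0$, summing over dyadic radii shows that $|u_j(x)-u_j(y)|\le Ct|x-y|$ for $x,y\in K_j^t$ with $|x-y|\le r_0/2$.

After subdividing $K$, we may assume that its diameter is at most $r_0/2$. Let $u_j^t$ be a $Ct$-Lipschitz extension of $u_j|_{K_j^t}$ to $\R^n$. Then $\nabla u_j^t=\nabla u_j$ almost everywhere on $K_j^t$, and \eqref{eq:bad set} and the $L^p$-bound give
\[
\sup_j\int_K|\nabla u_j^t-\nabla u_j|\,dx\to0\qquad\text{as }t\to\infty.
\]
For fixed $t$, a subsequence of $(\nabla u_j^t)$ generates an ordinary gradient Young measure $(\nu_x^t)$, which satisfies \eqref{eq:jensen} almost everywhere \cite{KP}. As $t\to\infty$, we have $\bar\nu_x^t\to\bar\nu_x$ and $\langle G,\nu_x^t\rangle\to\langle G,\nu_x\rangle$ in $L^1(K)$. Thus \eqref{eq:jensen} holds for $\nu_x$ almost everywhere in $K$.
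\end{proof}

\subsection{An example}

We finish by constructing a measure on $\R^3$ that imitates the Heisenberg group. Near its support there are functions whose differentials approximate the form $x_1\,dx_2$, which is not closed. We use them as phases, as one does for the eigenfunctions of a Laplacian with constant magnetic field.

\begin{proof}[Proof of Theorem \ref{thm:sobolev}(b)]
It suffices to treat $n=3$ and $N=2$, since the example can be embedded in higher dimensions. We write points of $\R^3$ as $(x,y)$ with $x\in\R^2$.

\medskip
\emph{Step 1. The measure.}
For $j\ge1$ let $\delta_j:=2^{-j-1}$, $r_j:=\delta_jj^{-2}$ and $U_j:=r_j\Z+(0,\delta_jr_j)$. Choose a smooth function $\lambda_j\colon\R\to\R$ with
\[
\lambda_j(s+r_j)=\lambda_j(s)+r_j,\qquad|\lambda_j(s)-s|\le r_j,\qquad0\le\lambda_j'\le2/\delta_j,
\]
such that the support of $\lambda_j'$ consists of one closed interval in each component of $U_j$. The compact set $K:=[0,1]\setminus\bigcup_jU_j$ has length at least $1/2$. Let $B:=(K\times[0,1])\cup([0,1]\times K)$, and
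\[
\omega_j:=\lambda_j(x_1)\lambda_j'(x_2)\,dx_2+d\big(x_1(x_2-\lambda_j(x_2))\big).
\]
Expanding the last term, we find that
\begin{equation}\label{eq:contact}
|\omega_j-x_1\,dx_2|\le r_j+2r_j/\delta_j\le3j^{-2}.
\end{equation}
The form $d\omega_j=\lambda_j'(x_1)\lambda_j'(x_2)\,dx_1\wedge dx_2$ is supported on disjoint closed squares that do not meet $B$, and it has integral $r_j^2$ over each of them. On the complement of the squares, $r_j^{-2}\omega_j$ is therefore closed with integer periods. So it equals $d\vartheta_j$ for a smooth function $\vartheta_j$ with values in $\R/\Z$. We regard $\vartheta_j(x)$ as a subset of $\R$.

Let $\beta$ be the probability density on $(0,1)$ proportional to $e^{-1/(t(1-t))}$, so that $\int|\beta'|^s\beta^{1-s}<\infty$ for all $s\ge1$. Set $q_j:=2^jr_j^{-2}$ and
\[
\beta_j(t):=\int_{t-1}^tq_j^{-1}\beta(a/q_j)\,da.
\]
This function is supported in $[0,2q_j]$. For every coset $\vartheta$ of $\Z$ we have, using Jensen's inequality in the second estimate,
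\begin{equation}\label{eq:weights}
\sum_{t\in\vartheta}\beta_j(t)=1,\qquad\sum_{t\in\vartheta}\Big|\frac{\beta_j'(t)}{\beta_j(t)}\Big|^s\beta_j(t)\le C_sq_j^{-s}.
\end{equation}
Choose $\eta_j>0$ with $\sum_{i>j}2\eta_iq_i\le\eta_j/4$ for all $j$. Let $x$ be uniformly distributed in $B$. Given $x$, choose $t_j\in\vartheta_j(x)$ independently with probabilities $\beta_j(t_j)$, and put $y:=\sum_j\eta_jt_j$. Let $\mu$ be the law of $(x,y)$. It is carried by the compact set
\[
\Sigma:=\Big\{\Big(x,\sum_j\eta_jt_j\Big):\ x\in B,\ t_j\in\vartheta_j(x)\cap[0,2q_j]\Big\}.
\]
On $\Sigma$, the number $t_j$ lies within $1/4$ of $\eta_j^{-1}(y-\sum_{i<j}\eta_it_i)$, so it is the point of $\vartheta_j(x)$ nearest to this quantity. By induction, this rule defines $t_j$ as a smooth function in a neighborhood of $\Sigma$, and
\begin{equation}\label{eq:dt}
r_j^2\,dt_j=\omega_j.
\end{equation}

\medskip
\emph{Step 2. Two tangent directions.}
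For $i=1,2$ set
\[
X_i:=\Big(e_i,\sum_j\eta_j\partial_i\vartheta_j\Big),\qquad b_i:=\sum_j\frac{\beta_j'(t_j)}{\beta_j(t_j)}\,\partial_i\vartheta_j.
\]
On $B$ we have $|\nabla\vartheta_j|\le4r_j^{-2}=2^{2-j}q_j$. So $X_i$ is bounded, and by \eqref{eq:weights} the series for $b_i$ converges in $L^s(\mu)$ for all $s<\infty$. Let $\varphi\in C_c^\infty(\R^3)$ and $x_2\in K$. Then, as distributions in $x_1\in(0,1)$,
\[
\partial_1\mathbb E[\varphi(x,y)\,|\,x]=\mathbb E[X_1\cdot\nabla\varphi+b_1\varphi\,|\,x].
\]
Indeed, if the series for $y$, $X_1$ and $b_1$ are truncated, this is the derivative of a locally finite sum, and the bounds above allow us to pass to the limit. For $\chi\in C_c^\infty(0,1)$ we obtain
\[
\Div\big(\chi(x_1)\mathbf 1_K(x_2)X_1\,\mu\big)=\mathbf 1_K(x_2)\big(\chi'(x_1)+\chi(x_1)b_1\big)\mu.
\]
The same holds with the indices interchanged. Hence, for every $p$, both $X_1$ and $X_2$ belong to $T^p_\mu$ almost everywhere on the set $E:=K\times K\times\R$, and $\mu(E)>0$.

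\medskip
\emph{Step 3. The sequence.}
Identify the target $\R^2$ with $\mathbb C$, and take a nonzero real function $\chi\in C_c^\infty(-\frac12,\frac12)$. Let $u_j\in C_c^\infty(\R^3;\mathbb C)$ be given near $\Sigma$ by
\[
u_j:=\frac1j\sum_{m\in\Z}\chi(jx_1-m)\exp\big(\mathrm i\,(j^2r_j^2t_j-jmx_2)\big).
\]
At each point at most one term is nonzero. Write $s:=jx_1-m\in[-\frac12,\frac12)$, and denote the corresponding phase by $\Theta$. By \eqref{eq:contact} and \eqref{eq:dt}, on $\Sigma$ we have $\partial_yu_j=0$ and
\[
du_j=e^{\mathrm i\Theta}\big(\chi'(s)\,dx_1+\mathrm i\,s\chi(s)\,dx_2\big)+O(1/j).
\]
Thus $u_j\to0$ uniformly on $\Sigma$ with bounded gradients, and so $u_j\rightharpoonup0$ in $H^{1,p}_\mu$. On $E$, the matrices
\[
A_j:=(\nabla_Tu_j\,X_1,\nabla_Tu_j\,X_2)=(\partial_1u_j,\partial_2u_j)
\]
are bounded and tend weakly to zero, while $\det A_j=s\chi(s)\chi'(s)+O(1/j)$. Along a subsequence, the laws of $A_j$ under the normalized restriction of $\mu$ to $E$ converge to a compactly supported measure $\nu$ with $\bar\nu=0$. Since the law of $x_1$ is absolutely continuous,
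\[
\langle\det,\nu\rangle=\int s\chi\chi'\,ds=-\frac12\int\chi^2\,ds<0=\det\bar\nu.
\]
The determinant is quasiconvex. By Theorem \ref{thm:KP} there is therefore a quasiconvex Lipschitz function $G$ with $\langle G,\nu\rangle<G(0)$. Replacing $G$ by $\max\{G+C,0\}$ with $C$ large, we may assume that $G\ge0$. The integrand
\[
F((x,y),A):=\mathbf 1_E(x,y)\,G(AX_1,AX_2)
\]
has linear growth, and it is quasiconvex along $T$ by Fubini's theorem. Along the subsequence,
\[
\lim_{j\to\infty}\int F(\cdot,\nabla_Tu_j)\,d\mu=\mu(E)\langle G,\nu\rangle<\mu(E)G(0)=\int F(\cdot,0)\,d\mu.\qedhere
\]
\end{proof}

\end{document}
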